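\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of increasing stability]
{A short proof of increasing stability for fractional inverse potential scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of a potential in the three-dimensional fractional Helmholtz equation from near-field data on a band of wavenumbers.
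We give a short proof of the increasing stability estimate of Qiu, Xu, and Zhao, under the same hypotheses and with a smaller remainder.
One argument covers all orders $0<\alpha<1$.
The scattered field is analyzed at a single complex wavenumber, where the resolvent is bounded by the spectral theorem and the geometric optics of the ordinary Helmholtz equation is accurate enough.
The Poincar\'e inequality then recovers the phase from its exponential, and the two-constants theorem links the complex wavenumber to the measured band.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The fractional Schr\"odinger equation arises in Laskin's quantum mechanics of L\'evy flights \cite{Laskin}.
Its time-harmonic form is also a model for waves in nonlocal media; see \cite{CDS,ZCV} for applications in elasticity and quantum optics.

Let $0<\alpha<1$, and let $(-\Delta)^\alpha$ be the Fourier multiplier $|\xi|^{2\alpha}$.
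A plane wave with wavenumber $k>0$ and direction $d\in\Sph$ is scattered by a real, compactly supported potential $V$ according to
\begin{equation}\label{eq:model}
(-\Delta)^\alpha u-k^{2\alpha}u+Vu=0\quad\text{in }\R^3,\qquad u=e^{ikx\cdot d}+u^s,
\end{equation}
where $u^s$ is outgoing.
As in \cite{QXZ}, the outgoing solution is the one given by the Lippmann--Schwinger equation \eqref{eq:LS} below.
The inverse problem asks for $V$, given $u^s$ away from the support of $V$.

On the direct side, Zilberberg, Cakoni, and Vogelius \cite{ZCV} computed the outgoing Green function and showed that the integral equation is equivalent to the Sommerfeld radiation condition.
On the inverse side, uniqueness is known for exterior Dirichlet-to-Neumann data \cite{GSU} and for high-frequency far-field data \cite{DGM}.
Covi, de Hoop, and Salo \cite{CDS} developed geometric optics for the fractional equation and deduced H\"older stability from multifrequency Cauchy data when $\alpha\ge1/2$.
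For near-field data on a finite band, Qiu, Xu, and Zhao \cite{QXZ} recently proved increasing stability for every $\alpha$.
Theirs is the only proof of that result known to us, and our purpose is to give a simpler one.

We keep the setting of \cite{QXZ}.
Given $0<r<R$ and $F>0$, let $B_r=\{|x|<r\}$ and
\[
\mathcal V_{r,F}^4=\{V\in C_c^4(B_r;\R):\norm V_{C^4(\R^3)}\le F\}.
\]
The receivers fill either the sphere $\Gamma=\partial B_R$ or the annulus $A=B_R\setminus\overline{B_r}$.
For $\mathcal O\in\{\Gamma,A\}$, the data space is $Y=L^2(\mathcal O\times\Sph)$.
Write $u_j^s$ for the field scattered by $V_j$, and put
\[
\tau=\max(2\alpha-1,0),\qquad \rho=\min(8\alpha,4).
\]

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$.
There are $K_0,C>0$, depending only on $\alpha,r,R,F$, with the following property.
Let $V_1,V_2\in\mathcal V_{r,F}^4$ and $K\ge K_0+1$, and set
\[
\eps_w=\sup_{k\in[K_0,K]}k^\tau\norm{u_1^s(k)-u_2^s(k)}_Y .
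\]
If $0<\eps_w<e^{-1}$ and $E=|\log\eps_w|$, then
\begin{equation}\label{eq:main}
\norm{V_1-V_2}_{H^{-1/2}(\R^3)}^2\le C\left(\eps_w^2+\left(K+\sqrt{\frac{KE}{\log(2+E)}}\right)^{-\rho}\right).
\end{equation}
Moreover, $\norm{V_1-V_2}_{L^2}^2$ is bounded by a constant times the right-hand side raised to the power $8/9$.
\end{theorem}

Theorem~1.1 of \cite{QXZ} is this statement with $E$ in place of $KE$ under the square root, so it is contained in Theorem~\ref{thm:main}.

The proof in \cite{QXZ} works at real wavenumbers.
It needs a positive commutator estimate, a resonance-free strip, symbol expansions, and directional propagation and trace estimates.
It then combines the phases at several frequencies, separately for $\alpha<1/2$, $\alpha=1/2$, and $\alpha>1/2$.
Three observations allow us to omit all of these steps.
\begin{enumerate}
\item It is enough to work at $z=k+i$.
There the spectral theorem gives the resolvent bound, and the wave is exponentially damped, so it can be cut off downstream.
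Analytic continuation, which is needed in any case, carries the data to this point and preserves the Lipschitz term.
\item To the required accuracy, the field is approximated by a geometric optics solution of the \emph{ordinary} Helmholtz equation with local wavenumber $(z^{2\alpha}-V)^{1/(2\alpha)}$.
The nonlocal part of the Green function has to be evaluated only to leading order.
\item The Poincar\'e inequality for $\varphi-\lambda^{-1}\sin\lambda\varphi$ bounds a phase $\varphi$ by $e^{i\lambda\varphi}-1$, however often the exponential winds.
The nonlinear part of the phase is then absorbed by interpolation.
One frequency therefore suffices for every $\alpha$.
\end{enumerate}

Several ingredients come from earlier work.
From \cite{QXZ} we take the plan of comparing real phases with positive amplitudes and passing to the X-ray transform.
The splitting of the Green function, the arguments of Section~\ref{sec:direct}, and the use of the Joukowski map also follow that paper.
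Continuation in the wavenumber is a standard route to increasing stability \cite{CIL}; for potentials, \cite{QXZ} attributes it to Bao, Zhai, and Zhao.
For the classical Schr\"odinger equation, a ray estimate at imaginary wavenumbers and the gain of a factor $K$ in front of $E$ appear in \cite{QXZ2}.
That the fractional equation has the classical eikonal equation was shown in \cite{CDS}.
Lemma~\ref{lem:exterior} is a Rellich-type bound for the damped exterior Dirichlet problem, akin to those in \cite[Section 3]{BSW}, and the interpolation step is in the spirit of \cite{SU}.
Everything we need from these papers is proved below.

Section~\ref{sec:direct} defines the scattered field at real and complex wavenumbers, and Section~\ref{sec:go} approximates it at $k+i$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:stability}.
Section~\ref{sec:conclusion} contains closing remarks, and the appendix gives the form of the two-constants theorem that we use.

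We write $\mu=2\alpha$, and complex powers are principal.
All potentials belong to $\mathcal V_{r,F}^4$.
The positive constants $c$ and $C$, and the thresholds for large $k$, depend only on $\alpha,r,R,F$ unless we say otherwise.
The norm of $L^2(\R^3)$ is denoted by $\norm\cdot_2$.

\section{Direct scattering problem}\label{sec:direct}

Let $H_0=(-\Delta)^\alpha$ and $H_V=H_0+V$.
The operator $H_V$ is self-adjoint on $L^2(\R^3)$ with domain $H^\mu$, and its spectrum lies in $[-F,\infty)$.

\subsection{Green function and well-posedness}

Let $\Re z>0$, $s\in\C\setminus(-\infty,0]$, and $s\ne z^2$.
Cauchy's formula on a keyhole contour around the negative axis gives the following variant of Kato's formula \cite{Kato}:
\begin{equation}\label{eq:split}
\frac1{s^\alpha-z^\mu}=\frac{c_z}{s-z^2}+j_z(s),\qquad
c_z=\frac{z^{2-\mu}}\alpha,\qquad
j_z(s)=\int_0^\infty\frac{\sigma_z(\gamma)}{\gamma+s}\dd\gamma,
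\end{equation}
where
\[
\sigma_z(\gamma)=\frac{\sin\pi\alpha}{\pi}\,
\frac{\gamma^\alpha}{(z^\mu-\gamma^\alpha e^{i\pi\alpha})(z^\mu-\gamma^\alpha e^{-i\pi\alpha})}.
\]
On a fixed sector $|\arg z|\le\theta_0<\pi/2$, the argument of $z^\mu$ stays away from $\pm\pi\alpha$.
Hence $|\sigma_z(\gamma)|\le C\gamma^\alpha/(\gamma^\mu+|z|^{2\mu})$, with $C$ depending also on $\theta_0$.

The kernel of $(\gamma-\Delta)^{-1}$ is $e^{-\sqrt\gamma|x|}/(4\pi|x|)$, and its $L^1$ norm is $1/\gamma$.
Therefore
\[
J(z)=\int_0^\infty\sigma_z(\gamma)(\gamma-\Delta)^{-1}\dd\gamma
\]
is convolution with a function $J_z$ such that, on the same sector,
\begin{equation}\label{eq:J}
\norm{J_z}_{L^1}\le\int_0^\infty\frac{|\sigma_z(\gamma)|}{\gamma}\dd\gamma\le C|z|^{-\mu},\qquad
|J_z(x)|\le C|z|^{-2\mu}|x|^{-3-\mu}.
\end{equation}
Let $R_0(z)$ be convolution with $e^{iz|x|}/(4\pi|x|)$, and set
\begin{equation}\label{eq:free}
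\cR_{\alpha,0}(z)=c_zR_0(z)+J(z).
\end{equation}
By dominated convergence, the kernel of $\cR_{\alpha,0}(z)$ is continuous in $z$, both in $L^1_{\rm loc}(\R^3)$ and locally uniformly on $\R^3\setminus\{0\}$.
By \eqref{eq:split}, $\cR_{\alpha,0}(z)=(H_0-z^\mu)^{-1}$ in the open first quadrant.
Its value at $z=k>0$ is thus the outgoing resolvent.
In terms of $f=Vu\in L^2(B_r)$, the Lippmann--Schwinger equation reads
\begin{equation}\label{eq:LS}
f+V\cR_{\alpha,0}(z)f=Ve^{izx\cdot d},\qquad u^s=-\cR_{\alpha,0}(z)f.
\end{equation}

\begin{lemma}\label{lem:direct}
There is $L\ge1$ such that \eqref{eq:LS} is uniquely solvable when $0\le\arg z<\pi/2$ and $|z|\ge L$.
On this set, $z\mapsto u^s(z)$ is continuous with values in $Y$.
\end{lemma}

\begin{proof}
The operator $V\cR_{\alpha,0}(z)$ is compact on $L^2(B_r)$, because the convolution kernel is locally integrable.
In view of the continuity of the kernel in $z$, both claims follow once the homogeneous equation is shown to have only the zero solution.
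Let $f=Vw$ with $w=-\cR_{\alpha,0}(z)f$.
If $\Im z>0$, then $w\in H^\mu$ and $H_Vw=z^\mu w$ with $z^\mu\notin\R$, so $w=0$.

Let $z=k$ be real.
Then $\int w\bar f=\int V|w|^2$ is real, and so is $J_k$.
Hence
\[
0=\Im\ip{R_0(k)f}{f}=\frac{k}{16\pi^2}\int_{\Sph}|\widehat f(k\theta)|^2\dd\theta .
\]
As $\widehat f$ is smooth, $\widehat f/(|\xi|^\mu-k^\mu)$ is locally bounded.
Letting $z^\mu\to k^\mu+i0$ in $\cR_{\alpha,0}(z)f$, we find that $w\in H^\mu$ and $H_Vw=k^\mu w$.
The dilate $w_a=w(a\,\cdot)$ satisfies $(H_0+a^\mu V(a\,\cdot))w_a=a^\mu k^\mu w_a$, and pairing with $w$ gives
\[
(a^\mu-1)k^\mu\ip{w_a}{w}=\ip{(a^\mu V(a\,\cdot)-V)w_a}{w}.
\]
Divide by $a-1$ and let $a\to1$.
This gives $\mu k^\mu\norm w_2^2=\int(\mu V+x\cdot\nabla V)|w|^2$, which forces $w=0$ for large $k$.
\end{proof}

\subsection{Resolvent estimates in the upper half-plane}

\begin{proposition}\label{prop:holomorphic}
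After increasing $L$, the following holds on $\mathcal D=\{z:\Im z>0,\ |z|>L\}$.
First,
\begin{equation}\label{eq:resolvent}
\norm{(H_V-z^\mu)^{-1}}_{L^2\to L^2}\le C|z|^{1-\mu}/\Im z .
\end{equation}
Second, $u^s(z)=-(H_V-z^\mu)^{-1}(Ve^{izx\cdot d})$ agrees with the field in \eqref{eq:LS} when $\Re z>0$.
It is holomorphic with values in $Y$, and
\begin{equation}\label{eq:apriori}
\norm{u^s(z)}_Y\le C|z|^3(\Im z)^{-2}e^{r\Im z}.
\end{equation}
\end{proposition}

\begin{proof}
If $\arg z\le\pi/2$, then $\Im z^\mu\ge c|z|^{\mu-1}\Im z$.
Otherwise $\mu\arg z$ lies in $[\mu\pi/2,\mu\pi]\subset(0,2\pi)$, so the distance from $z^\mu$ to $[-F,\infty)$ is at least $c|z|^\mu-F$.
For large $L$, the spectral theorem gives \eqref{eq:resolvent}.

When $\Re z>0$, the function $f=V(e^{izx\cdot d}+u^s)$ solves \eqref{eq:LS}, so the two definitions agree.
Since $H_0$ commutes with translations, taking difference quotients gives
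\[
\nabla u^s=-(H_V-z^\mu)^{-1}\bigl(\nabla(Ve^{izx\cdot d})+u^s\nabla V\bigr).
\]
Thus $u^s$ is holomorphic with values in $L^2(\Sph;H^1(\R^3))$.
Two applications of \eqref{eq:resolvent} bound its norm in this space by the right-hand side of \eqref{eq:apriori}.
Restriction to $A$, or the trace theorem on $\Gamma$, completes the proof.
\end{proof}

\section{Geometric optics approximation}\label{sec:go}

In this section $k$ is large, and
\[
z=k+i,\qquad \delta=k^{-\mu},\qquad \eta=\delta^2+\delta/k,\qquad T=\delta^{-1/2}.
\]
Fix $d\in\Sph$ and write $x=y+td$ with $y\in d^\perp$.
All estimates are uniform in $d$.
We use the cylinders
\[
Z=\{|y|<r,\ t>-r\},\qquad Q=\{|y|<r,\ R<t<R+1\}.
\]
For a function $g$ that vanishes outside $Z$, its half-ray integral
\[
Bg(y+td)=\int_{-\infty}^tg(y+sd)\dd s
\]
also vanishes outside $Z$.

\subsection{The phase and amplitude}

Define the local wavenumber $\kappa$ and the real functions $n,m$ by
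\[
\kappa=z(1-z^{-\mu}V)^{1/\mu}=kn+im .
\]
We have $\Re z^{1-\mu}=k\delta(1+O(k^{-2}))$ and $k^{-2}\le\delta$.
For integers $l\ge1$, we also have $|z^{1-l\mu}|\le2k\delta^l$ and $|\Im z^{1-l\mu}|\le Cl\delta^l$.
The binomial series for $\kappa$ therefore gives
\begin{equation}\label{eq:index}
n^2=1-\frac{2\delta}\mu V+2\delta^2\psi(V),\qquad m=1+\delta\psi_0(V).
\end{equation}
Here $\psi$ and $\psi_0$ are smooth real functions on $[-F,F]$ that vanish at zero.
They depend on $k$, but each of their derivatives is bounded uniformly in $k$.

\begin{lemma}\label{lem:phase}
On the half-space $\{t\le T\}$ there are real functions $S\in C^4$ and $\beta\in C^2$, equal to $t$ and $0$ outside $Z$, such that
\begin{equation}\label{eq:eikonal}
|\nabla S|=n,\qquad \norm{\nabla S-d}_{C^3}\le C\delta,\qquad \norm\beta_{C^2}\le C .
\end{equation}
The function $U=e^{ikS-t-\beta}$ equals $e^{izt}$ outside $Z$ and satisfies
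\begin{equation}\label{eq:residual}
|(\Delta+\kappa^2)U|\le Ck\eta\,(1+|t|)e^{-t}\,\mathbf 1_Z .
\end{equation}
\end{lemma}

\begin{proof}
We use the method of characteristics, and identify $(y,s)$ with $y+sd$.
Let $P(y,s)$ solve
\[
\partial_s^2P=\tfrac12(\nabla n^2)(P),\qquad P=y+sd\quad\text{for }s\le-r .
\]
Put $\Xi=\partial_sP$, so that $|\Xi|=n(P)$.
Rays with $|y|\ge r$ are unperturbed.
On $-r\le s\le r+1$, the derivatives of $P$ of orders one to three are bounded, by the differentiable dependence of solutions on initial data.
Since $\norm{\nabla n^2}_{C^3}\le C\delta$, it follows that $\Xi-d$ is $O(\delta)$ in $C^3$ there.
At $s=r+1$ every ray has passed the plane $t=r$, and $\Xi$ is constant in $s$ from then on.
Hence
\[
\norm{\Xi-d}_{C^3(\R^3)}\le C\delta,\qquad
\norm{P-\mathrm{id}}_{C^3(\{s\le T+1\})}\le C\delta T=C\delta^{1/2}.
\]
For large $k$, the map $P$ is therefore a diffeomorphism of $\{s\le T+1\}$ onto a set containing $\{t\le T\}$.
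The derivatives of its inverse of orders one to three are bounded.

Define $S$ by $S\circ P=s+B(|\Xi|^2-1)$.
Then $\partial_s(S\circ P)=\Xi\cdot\partial_sP$.
The difference $\partial_{y_l}(S\circ P)-\Xi\cdot\partial_{y_l}P$ vanishes for $s\le-r$, and its $s$ derivative is $\frac12\partial_{y_l}(|\Xi|^2-n^2\circ P)=0$.
Thus $\nabla S=\Xi\circ P^{-1}$, which proves the assertions about $S$.

For the amplitude, take
\[
\beta=B\bigl(nm+\tfrac12\Delta S-d\cdot\nabla S\bigr).
\]
The integrand vanishes outside $Z$ and is $O(\delta)$ in $C^2$.
So $\beta$ and its derivatives up to order two are bounded by $C\delta(1+|t|)$, and hence by $C$.
With $b=t+\beta$, the eikonal equation and the definition of $\beta$ give
\begin{align*}
U^{-1}(\Delta+\kappa^2)U
&=2ik\bigl(nm+\tfrac12\Delta S-\nabla S\cdot\nabla b\bigr)+|\nabla b|^2-m^2-\Delta b\\
&=-2ik(\nabla S-d)\cdot\nabla\beta+2\partial_t\beta+|\nabla\beta|^2+(1-m^2)-\Delta\beta .
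\end{align*}
This vanishes outside $Z$ and is at most $C(k\delta^2+\delta)(1+|t|)$ in modulus on $Z$.
Since $k\delta^2+\delta=k\eta$, we obtain \eqref{eq:residual}.
\end{proof}

\subsection{Volume approximation}

Let $u=e^{izt}+u^s(\cdot,d,z)$ be the total field of the fractional equation.

\begin{proposition}\label{prop:volume}
We have $\norm u_{L^2(B_r)}\le C$ and $\norm{u-U}_{L^2(Q)}\le C\eta$.
\end{proposition}

\begin{proof}
We drop the argument $z$ from $R_0$, $J$, and $j_z$.
Let $\chi$ be a fixed smooth function that equals one on $(-\infty,-2]$ and zero on $[-1,\infty)$.
Put
\[
U^s=\chi(t-T)(U-e^{izt}),\qquad q=(z^2-\kappa^2)/c_z,\qquad g=qU .
\]
Then $U^s\in C_c^2(\R^3)$, the function $q$ is supported in $B_r$, and $\norm q_{C^2}\le C$.
By \eqref{eq:residual},
\begin{equation}\label{eq:classical}
(-\Delta-z^2)U^s=-c_zg+\mathcal E,\qquad \norm{\mathcal E}_2\le Ck\eta .
\end{equation}
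Indeed, the terms containing derivatives of $\chi$ have norm at most $Cke^{-T}\le Ck\delta^2$.

Next we show that $J$ acts on $g$ almost as multiplication by $j(\kappa^2)$.
For $\gamma>0$, the function $q_\gamma=q/(\gamma+\kappa^2)$ satisfies $\norm{q_\gamma}_{C^2}\le Ck^{-2}$, because $\Re\kappa^2\ge k^2/2$.
On $B_r$, the functions $U$, $\nabla U$, and $(\Delta+\kappa^2)U$ are $O(k)$.
Hence
\[
(\gamma-\Delta)(q_\gamma U)-g=-q_\gamma(\Delta+\kappa^2)U-2\nabla q_\gamma\cdot\nabla U-U\Delta q_\gamma
\]
has $L^2$ norm at most $C/k$.
Apply $(\gamma-\Delta)^{-1}$, whose norm is $1/\gamma$, and integrate against $\sigma_z(\gamma)$.
By \eqref{eq:J},
\begin{equation}\label{eq:local}
\norm{Jg-j(\kappa^2)g}_2\le C\delta/k .
\end{equation}

Since $(\kappa^2)^\alpha=z^\mu-V$, formula \eqref{eq:split} at $s=\kappa^2$ reads $-1/V=-1/q+j(\kappa^2)$ wherever $V\ne0$.
Thus the identity
\begin{equation}\label{eq:algebra}
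g=V\bigl(U-j(\kappa^2)g\bigr)
\end{equation}
holds everywhere.
Set $\tilde u=U^s-Jg\in H^2$.
By \eqref{eq:classical} and \eqref{eq:free}, $\tilde u=-(H_0-z^\mu)^{-1}g+R_0\mathcal E$.
Using $(H_V-z^\mu)u^s=-Ve^{izt}$ and then \eqref{eq:algebra}, we obtain
\begin{align*}
(H_V-z^\mu)(\tilde u-u^s)
&=(H_0-z^\mu)R_0\mathcal E-g+V(U-Jg)\\
&=(H_0-z^\mu)R_0\mathcal E-V\bigl(Jg-j(\kappa^2)g\bigr).
\end{align*}
The operator $(H_0-z^\mu)R_0$ has norm at most $Ck^{\mu-2}$, because
\[
|s^\alpha-z^\mu|\le Ck^{\mu-2}|s-z^2|,\qquad s\ge0 .
\]
This is the mean value inequality if $|s-z^2|\le|z|^2/2$; otherwise it follows from $s^\alpha+|z|^\mu\le C|s-z^2|^\alpha$.
Now \eqref{eq:resolvent}, \eqref{eq:classical}, and \eqref{eq:local} give
\[
\norm{\tilde u-u^s}_2\le Ck^{1-\mu}\bigl(k^{\mu-1}\eta+\delta/k\bigr)\le C\eta .
\]
On $B_r\cup Q$ we have $u-U=(u^s-\tilde u)-Jg$.
By \eqref{eq:J}, $\norm{Jg}_2\le C\delta$, and $|Jg|\le C\delta^2$ on $Q$.
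Both estimates follow.
\end{proof}

\subsection{From the receivers to the exterior domain}

The approximation is not needed on the receiver sphere, because the data control the field in $Q$.

\begin{lemma}\label{lem:exterior}
The total fields $u_1,u_2$ of two potentials satisfy
\[
\norm{u_1-u_2}_{L^2(Q)}\le C\bigl(\norm{u_1^s-u_2^s}_{L^2(\mathcal O)}+\delta^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $f=V_1u_1-V_2u_2$ and $v=-c_zR_0(z)f\in H^2$, so that $u_1-u_2=v-J(z)f$.
Let $r_1=(r+R)/2$.
Proposition~\ref{prop:volume} gives $\norm f_2\le C$, and then \eqref{eq:J} gives $|J(z)f|\le C\delta^2$ for $|x|\ge r_1$.
It is therefore enough to prove that
\begin{equation}\label{eq:exterior}
\norm v_{L^2(\Omega)}\le C\norm v_{L^2(\partial\Omega)},\qquad \Omega=\{|x|>\varrho\},\quad r_1\le\varrho\le R .
\end{equation}
Indeed $Q\subset\Omega$; we take $\varrho=R$ if $\mathcal O=\Gamma$, and integrate the square of \eqref{eq:exterior} in $\varrho$ if $\mathcal O=A$.

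Let $\phi\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $(\Delta+z^2)\phi=\bar v$.
The Dirichlet Laplacian is self-adjoint and $\Im z^2=2k$, so $2k\norm\phi\le\norm v$, with norms in $L^2(\Omega)$.
Pairing the equation with $\phi$ and using $|z^2-k^2|\le3k$, we get
\[
k\norm\phi+\norm{\nabla\phi}+\norm{(\Delta+k^2)\phi}\le C\norm v .
\]
The field $\nu=-x/|x|$ is the outward normal on $\partial\Omega$.
The divergence theorem for
\[
2\Re\bigl((\nu\cdot\nabla\bar\phi)\nabla\phi\bigr)+\bigl(k^2|\phi|^2-|\nabla\phi|^2\bigr)\nu
\]
gives Rellich's identity
\begin{align*}
\int_{\partial\Omega}|\partial_\nu\phi|^2
=\int_\Omega\Bigl[&2\Re\bigl((\nu\cdot\nabla\bar\phi)(\Delta+k^2)\phi\bigr)
+2\Re\sum_{l,l'}\partial_l\nu_{l'}\,\partial_l\phi\,\partial_{l'}\bar\phi\\
&+\bigl(k^2|\phi|^2-|\nabla\phi|^2\bigr)\operatorname{div}\nu\Bigr].
\end{align*}
The right-hand side is at most $C\norm v^2$.
Since $(\Delta+z^2)v=0$ in $\Omega$, Green's formula yields
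\[
\norm v^2=\int_{\partial\Omega}v\,\partial_\nu\phi\le C\norm v_{L^2(\partial\Omega)}\norm v .\qedhere
\]
\end{proof}

\section{Increasing stability for the inverse scattering problem}\label{sec:stability}

Let $W=V_1-V_2$ and $G(z)=u_1^s(z)-u_2^s(z)$.
We keep the notation of Section~\ref{sec:go}, with a subscript $j$ for the objects built from $V_j$.
By Lemma~\ref{lem:phase}, the scaled phase difference
\[
\varphi=(S_1-S_2)/\delta
\]
is real, vanishes outside $Z$, and satisfies $\norm{\nabla\varphi}_{C^1}\le C$.

\subsection{Ray estimates and phase differences}

The first lemma removes the ambiguity of the phase modulo $2\pi$.

\begin{lemma}\label{lem:unwrap}
For every $\lambda>0$,
\[
\norm\varphi_{L^2(Q)}\le(C+\lambda^{-1})\norm{e^{i\lambda\varphi}-1}_{L^2(Q)} .
\]
\end{lemma}

\begin{proof}
The function $\Theta=\varphi-\lambda^{-1}\sin\lambda\varphi$ vanishes for $|y|=r$, and
\[
|\nabla\Theta|=(1-\cos\lambda\varphi)|\nabla\varphi|\le C|e^{i\lambda\varphi}-1| .
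\]
The Poincar\'e inequality in $y$ gives $\norm\Theta_{L^2(Q)}\le C\norm{e^{i\lambda\varphi}-1}_{L^2(Q)}$.
It remains to note that $|\varphi-\Theta|\le\lambda^{-1}|e^{i\lambda\varphi}-1|$.
\end{proof}

The second lemma compares $\varphi$ with the X-ray transform $XW(y,d)=\int_\R W(y+sd)\dd s$.

\begin{lemma}\label{lem:ray}
We have
\[
\norm{XW(\cdot,d)}_{L^2(d^\perp)}\le C\bigl(\norm\varphi_{L^2(Q)}+\delta\norm W_{H^1}+\delta^2\bigr).
\]
\end{lemma}

\begin{proof}
Subtracting the two eikonal equations and using \eqref{eq:index}, we find $\partial_t\varphi=-W/\mu+w$, where
\[
w=\delta\bigl(\psi(V_1)-\psi(V_2)\bigr)+\bigl(d-\tfrac12\nabla S_1-\tfrac12\nabla S_2\bigr)\cdot\nabla\varphi .
\]
Hence $\varphi=-BW/\mu+Bw$, and \eqref{eq:eikonal} gives
\[
|w|\le C\delta(|W|+|\nabla\varphi|),\qquad |\nabla w|\le C\delta .
\]
The operator $B$ commutes with $\nabla$ and is bounded on $L^2(Z_0)$, where $Z_0=Z\cap\{t<R+1\}$.
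The bound on $\nabla w$ thus gives $\norm{\nabla\varphi}_{L^2(Z_0)}\le C(\norm W_{H^1}+\delta)$.
The bound on $w$ then gives $\norm{Bw}_{L^2(Z_0)}\le C(\delta\norm W_{H^1}+\delta^2)$.
Finally, $BW=XW(y,d)$ on $Q$, and $XW=0$ for $|y|\ge r$.
\end{proof}

\subsection{The estimate at one complex wavenumber}

\begin{proposition}\label{prop:one}
There is $k_0$ such that, for $k\ge k_0$,
\begin{equation}\label{eq:one}
\norm W_{H^{-1/2}}\le C\bigl(k^\tau\norm{G(k+i)}_Y+k^{-\rho/2}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=k\delta=k^{1-\mu}$, so that $1+\lambda^{-1}\le2k^\tau$.
The amplitudes $a_j=e^{-t-\beta_j}$ are positive and bounded below on $Q$, and
\[
|U_1-U_2|^2=(a_1-a_2)^2+a_1a_2|e^{i\lambda\varphi}-1|^2 .
\]
Lemma~\ref{lem:unwrap}, Proposition~\ref{prop:volume}, and Lemma~\ref{lem:exterior} therefore give
\[
\norm\varphi_{L^2(Q)}\le Ck^\tau\norm{U_1-U_2}_{L^2(Q)}
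\le Ck^\tau\bigl(\norm{G(\cdot,d,z)}_{L^2(\mathcal O)}+\eta\bigr).
\]
By the Fourier slice theorem and Plancherel's formula,
\[
\int_{\Sph}\norm{XW(\cdot,d)}_{L^2(d^\perp)}^2\dd d
=\frac1{2\pi}\int_{\R^3}\frac{|\widehat W(\xi)|^2}{|\xi|}\dd\xi\ge c\norm W_{H^{-1/2}}^2 .
\]
Taking the $L^2(\Sph)$ norm in Lemma~\ref{lem:ray}, we obtain
\[
\norm W_{H^{-1/2}}\le C\bigl(k^\tau\norm{G(z)}_Y+k^\tau\eta+\delta\norm W_{H^1}\bigr).
\]
Interpolation and the a priori bound give $\norm W_{H^1}^2\le\norm W_{H^{-1/2}}\norm W_{H^{5/2}}\le C\norm W_{H^{-1/2}}$.
The last term, with its constant, is therefore at most $\frac12\norm W_{H^{-1/2}}+C\delta^2$, and the first part is absorbed on the left.
Since $\delta^2\le k^\tau\eta\le2k^{-\min(2\mu,2)}=2k^{-\rho/2}$, this proves \eqref{eq:one}.
\end{proof}

\subsection{Analytic continuation and choice of the wavenumber}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
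The Joukowski map $\zeta(z)=z+L^2/z$ takes $\mathcal D$ conformally onto the upper half-plane $\C_+$.
It satisfies $\Im\zeta(z)\le\Im z$ and $|z|\le|\zeta(z)|+L$.
Choose $K_0=\max(k_0,8L^2)$, so that $|\zeta(z)-z|\le1/8$ for $|z|\ge K_0$.
Put
\[
a=\zeta(K_0),\qquad b=\zeta(K),\qquad \ell=K-K_0\ge1,\qquad \zeta_k=\zeta(k+i).
\]
Then $cK\le\ell\le K$, $\frac78\ell\le b-a\le\ell$, $b\le2K$, and $\frac78\le\Im\zeta_k\le1$ for $k\ge K_0$.

Define $\Phi$ on $\C_+$ by $\Phi(\zeta(z))=z^\tau e^{irz}G(z)$.
By Proposition~\ref{prop:holomorphic}, it is holomorphic and
\[
\norm{\Phi(\zeta)}_Y\le C(1+|\zeta|)^4(\Im\zeta)^{-2}.
\]
By Lemma~\ref{lem:direct}, it extends continuously to $[a,b]$, where $\norm\Phi_Y\le\eps_w$.
Thus Lemma~\ref{lem:continuation} applies; let $p,\theta,\omega$ be its quantities at the point $\zeta_k$.
Proposition~\ref{prop:one} reads
\begin{equation}\label{eq:reduced}
\norm W_{H^{-1/2}}\le C\bigl(\norm{\Phi(\zeta_k)}_Y+k^{-\rho/2}\bigr),\qquad k\ge K_0 .
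\end{equation}

\medskip
\noindent\textit{A wavenumber above the measured band.}
Take the midpoint $k=(K_0+K)/2$.
Both $\Re\zeta_k-a$ and $b-\Re\zeta_k$ are at least $\ell/4$.
So $|p|\ge c$, and the base angles of the triangle $a,b,\zeta_k$ are at most $\arctan(4/\ell)$.
It follows that $\theta\ge c$ and $1-\omega\le\pi-\theta\le8/\ell\le C/K$.
Lemma~\ref{lem:continuation} with $\eps=\eps_w+K^{-2}$ gives
\[
\norm{\Phi(\zeta_k)}_Y\le C\eps\,(CK^4/\eps)^{1-\omega}\le C\eps\,(CK^6)^{C/K}\le C\eps .
\]
Since $k\ge K/2$ and $\rho\le4$, \eqref{eq:reduced} yields
\begin{equation}\label{eq:inband}
\norm W_{H^{-1/2}}\le C\bigl(\eps_w+K^{-\rho/2}\bigr).
\end{equation}

\medskip
\noindent\textit{A wavenumber far to the right of the band.}
If $k\ge2K$, then $|\zeta_k-a|$ and $|\zeta_k-b|$ lie in $[K/2,2k]$.
So $|p|\ge c$, and \eqref{eq:sine} gives $2\pi\omega\ge\theta\ge\sin\theta\ge cK/k^2$.
Lemma~\ref{lem:continuation} with $\eps=\eps_w=e^{-E}$ now gives a constant $c_0>0$ such that
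\begin{equation}\label{eq:far}
\norm{\Phi(\zeta_k)}_Y\le Ck^{12}\exp(-c_0KE/k^2),\qquad k\ge2K .
\end{equation}
Set
\[
\mathcal L=\sqrt{\frac{KE}{\log(2+E)}},\qquad k=\min\bigl(1,\sqrt{c_0/14}\,\bigr)\,\mathcal L .
\]
If $k<2K$, then $K+\mathcal L\le CK$, and \eqref{eq:main} follows from \eqref{eq:inband}.
If $k\ge2K$, then $k^2\le KE\le kE$, so $k\le E$.
In this case \eqref{eq:far} gives
\[
\norm{\Phi(\zeta_k)}_Y\le Ck^{12}(2+E)^{-14}\le Ck^{-2},
\]
and \eqref{eq:reduced} gives $\norm W_{H^{-1/2}}\le Ck^{-\rho/2}\le C(K+\mathcal L)^{-\rho/2}$.
This proves \eqref{eq:main}.
The $L^2$ estimate follows from $\norm W_2\le\norm W_{H^{-1/2}}^{8/9}\norm W_{H^4}^{1/9}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The increasing stability estimate of \cite{QXZ} follows from the single-wavenumber bound \eqref{eq:one} and the maximum principle.
At real wavenumbers the argument uses only that the scattered field exists and is continuous; no high-frequency resolvent bound is required there.
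The four derivatives of the potential are needed to make the amplitude in Lemma~\ref{lem:phase} twice differentiable.
We do not know whether the exponent $\rho$ is optimal.

\appendix
\section{A continuation estimate}\label{app:continuation}

The bound \eqref{eq:apriori} blows up at the real axis.
We therefore apply the classical two-constants argument (see, e.g., \cite{Ransford}) on a circular segment, whose closure meets the axis only in the measured interval.

Let $a\ge1$ and $b\ge a+1/2$.
For $w\in\C_+$, let $\theta(w)=\arg\frac{w-b}{w-a}\in(0,\pi)$ be the angle under which $[a,b]$ is seen from $w$.
Computing the area of the triangle $a,b,w$ in two ways gives
\begin{equation}\label{eq:sine}
(b-a)\Im w=|w-a|\,|w-b|\sin\theta(w).
\end{equation}
Put $p(w)=(w-a)(w-b)/(b-a)^2$.

\begin{lemma}\label{lem:continuation}
Let $\Phi$ be a $Y$-valued function, holomorphic on $\C_+$ and continuous on $\C_+\cup[a,b]$.
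Suppose that $\norm\Phi\le\eps$ on $[a,b]$ and $\norm{\Phi(w)}\le M(1+|w|)^4(\Im w)^{-2}$ on $\C_+$.
For $\zeta\in\C_+$, put $\theta=\theta(\zeta)$ and $\omega=\theta/(2\pi-\theta)$.
Then, with an absolute constant $C$,
\[
|p(\zeta)|^2\norm{\Phi(\zeta)}\le\eps^\omega\bigl(CMb^4\theta^{-6}\bigr)^{1-\omega}.
\]
\end{lemma}

\begin{proof}
The region $\{w\in\C_+:\theta(w)>\theta/2\}$ contains $\zeta$.
It is bounded by $[a,b]$ and by an arc of a circle of diameter $(b-a)/\sin(\theta/2)$.
On this arc, $1+|w|\le Cb/\theta$, and \eqref{eq:sine} gives
\[
|p(w)|=\frac{\Im w}{(b-a)\sin(\theta/2)}\le\frac{C\,\Im w}\theta .
\]
Hence $\norm{p^2\Phi}\le M':=CMb^4\theta^{-6}$ on the arc, while $\norm{p^2\Phi}\le\eps$ on $[a,b]$.
The bounded harmonic function $h(w)=(\theta(w)-\theta/2)/(\pi-\theta/2)$ equals one on $(a,b)$, zero on the arc, and $\omega$ at $\zeta$.
The function
\[
\log\norm{p^2\Phi}-h\log\eps-(1-h)\log M'
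\]
is subharmonic in the region.
It tends to $-\infty$ at $a$ and $b$, and is nonpositive on the rest of the boundary.
By the maximum principle, it is nonpositive at $\zeta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW}
D. Baskin, E. A. Spence, and J. Wunsch,
Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations,
SIAM J. Math. Anal. 48 (2016), 229--267.

\bibitem{CIL}
J. Cheng, V. Isakov, and S. Lu,
Increasing stability in the inverse source problem with many frequencies,
J. Differential Equations 260 (2016), 4786--4804.

\bibitem{CDS}
G. Covi, M. de Hoop, and M. Salo,
Geometrical optics for the fractional Helmholtz equation and applications to inverse problems,
arXiv:2412.14698.

\bibitem{DGM}
S. Das, T. Ghosh, and S. Ma,
Inverse scattering for the fractional Schr\"odinger equation,
arXiv:2509.12685.

\bibitem{GSU}
T. Ghosh, M. Salo, and G. Uhlmann,
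The Calder\'on problem for the fractional Schr\"odinger equation,
Anal. PDE 13 (2020), 455--475.

\bibitem{Kato}
T. Kato,
Note on fractional powers of linear operators,
Proc. Japan Acad. 36 (1960), 94--96.

\bibitem{Laskin}
N. Laskin,
Fractional Schr\"odinger equation,
Phys. Rev. E 66 (2002), 056108.

\bibitem{QXZ}
D. Qiu, X. Xu, and Y. Zhao,
Increasing stability for the inverse potential problem of the fractional Helmholtz equation,
arXiv:2611.04749.

\bibitem{QXZ2}
D. Qiu, X. Xu, and Y. Zhao,
Uniqueness and stability for inverse potential scattering with multiple wavenumbers,
arXiv:2610.14978.

\bibitem{Ransford}
T. Ransford,
Potential Theory in the Complex Plane,
Cambridge University Press, 1995.

\bibitem{SU}
P. Stefanov and G. Uhlmann,
Linearizing non-linear inverse problems and an application to inverse backscattering,
J. Funct. Anal. 256 (2009), 2842--2866.

\bibitem{ZCV}
D. Zilberberg, F. Cakoni, and M. S. Vogelius,
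Limiting absorption principle and radiation condition for the fractional Helmholtz equation,
arXiv:2602.18387.

\end{thebibliography}

\end{document}
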